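\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{iresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\ov}{\overline}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}

\begin{document}
\title{Regular local algebras of finite type:\\
weak dimension over arbitrary rings\\ and without flatness over Pr\"ufer domains}
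\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knaf computed the weak dimension of a regular localization $A_q$ of a finitely generated, flat algebra $A$ over a Pr\"ufer domain $R$. We extend his theorem to every commutative ring $R$, with no coherence assumption: the fibre ring of $A_q$ over $p=q\cap R$ is a complete intersection, and $\wdim A_q$ is the sum of its dimension and the weak dimension of the Nagata ring $R_p(X_1,\ldots,X_r)$, where $r$ is the residual transcendence degree. The Nagata ring cannot be replaced by $R_p$, even if $R$ is coherent of weak dimension two. Over a Pr\"ufer domain we also remove flatness. The weak dimension then exceeds the dimension of the fibre ring by $0$, $1$ or $2$, and the value $2$ occurs exactly when $A_q$ has zero-divisors.
\end{abstract}

\section*{Introduction}

Following Bertin \cite{Ber}, a local ring is \emph{regular} if each of its finitely generated ideals has finite projective dimension. For non-noetherian rings this neither implies nor follows from the finiteness of the weak dimension. The main theorem of Knaf's article \cite{Kn} says that the two conditions agree for the localizations $A_q$ of a finitely generated, flat algebra $A$ over a Pr\"ufer domain $R$, and that they imply
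\begin{equation}\label{knaf}
\wdim A_q=\wdim R_p+\dim(A_q\otimes_Rkp),\qquad p:=q\cap R.
\end{equation}
Here $kp$ is the residue field at $p$, and $\wdim R_p$ is $0$ or $1$ according as $p=0$ or not. Knaf also shows that the fibre ring $A_q\otimes_Rkp$ is Cohen--Macaulay.

The homological algebra of finitely presented algebras over valuation domains has since been developed by Gabber and Ramero \cite{GR}, by Guo and Liu \cite{GL}, and recently by Lyu \cite{Lyu}, who treats openness of the regular locus, Kunz's theorem and cotangent complexes. These algebras are coherent. For a flat local homomorphism $(S,N)\to O$ of general coherent rings one has the inequality $\wdim O\le\wdim S+\wdim O/NO$, see \cite[\S2.3]{Lyu}, and one can use Alfonsi's additivity formula for polynomial grade \cite{Alf}. Both approaches rest on the fact that the weak dimension of a coherent local ring can be read off at its maximal ideal.

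As soon as either of Knaf's hypotheses is dropped, $A_q$ may fail to be coherent, and this fact is no longer available. We determine $\wdim A_q$ in both situations. For a local ring $(S,N)$ let
\[
S(X_1,\ldots,X_r):=S[X_1,\ldots,X_r]_{N[X_1,\ldots,X_r]}
\]
denote the Nagata ring.

\begin{iresult}\label{main1}
Let $A$ be a finitely generated, flat algebra over an arbitrary commutative ring $R$. Let $q\in\Spec A$, $p:=q\cap R$ and $r:=\trdeg(kq|kp)$. If $A_q$ is regular or has finite weak dimension, then $A_q\otimes_Rkp$ is a complete intersection and
\[
\wdim A_q=\wdim R_p(X_1,\ldots,X_r)+\dim(A_q\otimes_Rkp).
\]
The first summand equals $\wdim R_p$ if $r=0$ or if $A_q$ is coherent.

If $R_p$ is coherent of finite weak dimension, then $A_q$, coherent or not, is regular if and only if its weak dimension is finite.
\end{iresult}

The weak dimension of $A$ can be computed at the primes that are closed in their fibres, since these include the maximal ideals. At such primes $r=0$. Theorem \ref{main1} therefore yields a general form of Hilbert's syzygy theorem: \emph{every finitely generated, flat algebra $A\ne0$ of finite weak dimension over a commutative ring $R$ satisfies}
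\[
\wdim A=\sup\{\wdim R_p+\dim(A\otimes_Rkp)\mid p\in\Spec R,\ A\otimes_Rkp\neq0\}.
\]

Our second result keeps the Pr\"ufer domain and allows all finitely generated algebras. These need be neither flat nor finitely presented.

\begin{iresult}\label{main2}
Let $A$ be a finitely generated algebra over a Pr\"ufer domain $R$, let $q\in\Spec A$ and $p:=q\cap R$. If $A_q$ is regular or has finite weak dimension, then
\[
\wdim A_q=\dim(A_q\otimes_Rkp)+
\begin{cases}
0&\text{if $pA_q=0$,}\\
1&\text{if $pA_q\ne0$ and $A_q$ is a domain,}\\
2&\text{if $A_q$ is not a domain.}
\end{cases}
\]
\end{iresult}

The first two cases reduce to Knaf's theorem, so the point is the third one. Local rings of finite weak dimension with zero-divisors go back to Osofsky \cite{Os3}, and bounds for fibre products, which are their usual source, were given by Kirkman and Kuzmanovich \cite{KK}.

It is natural to hope that (\ref{knaf}) itself holds for flat algebras over every ring, and that it holds up to an absolute constant without flatness. Both statements are false, already over coherent rings.

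\begin{iresult}\label{main3}
\begin{enumerate}
\item There is a coherent local domain $S$ with $\wdim S=2$ such that, for every $r$, the ring $S(X_1,\ldots,X_r)$ is regular of weak dimension $r+2$.
\item For all $d,n\ge1$ there is a coherent local domain $S$ with $\wdim S=d$ and a regular local ring $O$, essentially finitely generated over $S$, with the same residue field and a fibre ring of dimension $n$, such that $\wdim O=2d+n$.
\end{enumerate}
\end{iresult}

The first example is extremal in two respects. One always has $\wdim S(X_1,\ldots,X_r)\le\wdim S+r$, and a local ring of weak dimension at most one is a valuation domain, over which (\ref{knaf}) holds. The example also shows that the equality $\wdim S(X)=\wdim S$, proved by Glaz \cite{Gla2} for stably coherent rings, does not extend to coherent rings. The second example, for $d=1$, realizes the third case of Theorem \ref{main2} in every positive fibre dimension.

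\smallskip\noindent\textbf{Guide for the reader}

Sections 1, 2 and 3 prove Theorems \ref{main1}, \ref{main2} and \ref{main3}, respectively. In the first two sections we deduce the formula from auxiliary statements, whose proofs are given afterwards.

\smallskip\noindent\textbf{Conventions:} Rings are commutative. Throughout, $(S,N,\kappa)\to(O,M,k)$ is a local homomorphism of local rings that is \textbf{essentially finitely generated}, that is, $O$ is a localization of a finitely generated $S$-algebra. A bar denotes reduction modulo $N$. We put
\[
n:=\dim\ov O,\qquad r:=\trdeg(k|\kappa),\qquad S(r):=S(X_1,\ldots,X_r).
\]
A \textbf{presentation} of $O$ is an isomorphism $O\cong P/I$ of $S$-algebras, where $(P,Q)$ is the localization of a polynomial ring $S[Y_1,\ldots,Y_m]$ at a prime. We call a local ring \textbf{f-regular} if its finitely generated ideals have finite flat dimension. Regular rings and rings of finite weak dimension are f-regular. Koszul complexes are written $K(x_1,\ldots,x_l)$.

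\section{Flat algebras over an arbitrary ring}

In this section $S$ is any local ring. We recall some tools in Subsection \ref{ss:tools}. In Subsection \ref{ss:formula} we derive Theorem \ref{main1} from a structure theorem for f-regular flat algebras, which is proved in Subsection \ref{ss:ci}.

\subsection{Homological tools}\label{ss:tools}

We use the following known facts.
\begin{enumerate}
\item[(F1)] For a ring $B$, $\wdim B$ is the supremum of the numbers $\fdim B/J$ with $J$ finitely generated, and also of the weak dimensions of the local rings of $B$. One has $\wdim B[Y]=\wdim B+1$ \cite[Thm.~0.14]{Vas}.
\item[(F2)] If $B\to C$ is faithfully flat, then $\wdim B\le\wdim C$, and $B$ is coherent if $C$ is. The weak dimension of a coherent local ring is the flat dimension of its residue field \cite{Gla1}.
\item[(F3)] If $O$ is flat over $S$, then in every presentation $O=P/I$ the ideal $I$ is finitely generated \cite[Part I, \S3.4]{RG}.
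\item[(F4)] Let $S\to B\to O$ be local homomorphisms with $B$ and $O$ essentially finitely presented over $S$. If $O$ is flat over $S$ and $\ov O$ is flat over $\ov B$, then $O$ is flat over $B$ \cite[11.3.10]{EGA}.
\end{enumerate}

Let $U$ be a module and $C$ a complex of flat modules in non-negative degrees. Suppose that $H_j(C)=0$ for $j>c$, and that $\Tor_i(U,H_j(C))=0$ for $i>e$ and all $j$. The hyperhomology spectral sequence gives
\begin{equation}\label{corner}
H_{e+c}(U\otimes C)\cong\Tor_e(U,H_c(C)).
\end{equation}
As an application, suppose that $K(f_1,\ldots,f_c)$ resolves $B':=B/(f_1,\ldots,f_c)$ over a ring $B$. For a $B'$-module $L$, the top homology of $B'\Lt_BL$ is $L$, in degree $c$. Hence
\begin{equation}\label{change}
\Tor^B_{e+c}(U,L)\cong\Tor_e^{B'}(U,L)\qquad\text{whenever }\fdim_{B'}U\le e<\infty.
\end{equation}

Finally, lifting a transcendence basis of $k|\kappa$ to $O$ defines a local homomorphism $S(r)\to O$. Its residue field extension is finite, and its fibre ring is again $\ov O$. We refer to the replacement of $S$ by $S(r)$ as \textbf{normalizing}. If $O$ is flat over $S$, it is flat over $S(r)$ by (F3) and (F4). If $r=0$, every presentation satisfies $\dim\ov P=m$.

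\subsection{The dimension formula}\label{ss:formula}

The local form of Theorem \ref{main1} is as follows.

\begin{theorem}\label{flat}
Let $O$ be flat over $S$.
\begin{enumerate}
\item If $O$ is f-regular, then $\wdim O=\wdim S(r)+n$.
\item If $O$ is coherent, then $\wdim S(r)=\wdim S$.
\item If $S$ is coherent of finite weak dimension, then $O$ is regular if and only if $\wdim O<\infty$.
\end{enumerate}
\end{theorem}

The main step is the next result, which also contains the assertion of Theorem \ref{main1} about the fibre ring.

\begin{theorem}\label{ci}
Let $O$ be f-regular and flat over $S$. Let $O=P/I$ be a presentation and put $c:=\dim\ov P-n$. Then $I$ is generated by elements $f_1,\ldots,f_c$ that are linearly independent modulo $Q^2$, and $K(f_1,\ldots,f_c)$ resolves $O$ over $P$. The ring $\ov O$ is a complete intersection.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{flat}]
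(1) After normalizing, $r=0$. By (F2) we may assume $\wdim S<\infty$. Choose a presentation; the number $c$ of Theorem \ref{ci} equals $m-n$. If an $O$-module has finite flat dimension $e$, then (\ref{change}) and (F1) give
\[
e+c\le\wdim P\le\wdim S+m.
\]
This applies to $O/J$ for every finitely generated proper ideal $J$. Hence $\wdim O\le\wdim S+n$.

For the opposite inequality put $B:=S[T_1,\ldots,T_n]_{(N,T_1,\ldots,T_n)}$, and map the $T_i$ to lifts of a system of parameters of $\ov O$. Since $\ov O$ is Cohen--Macaulay, it is flat over $\ov B$. By (F4), $O$ is faithfully flat over $B$. Applying (\ref{change}) to $S=B/(T_1,\ldots,T_n)$, we obtain
\[
\wdim O\ge\wdim B\ge\wdim S+n.
\]

(2) The ring $S(r)$ is coherent by (F2), and its residue field is $\kappa\otimes_SS(r)$. Therefore $\wdim S(r)\le\fdim_S\kappa\le\wdim S\le\wdim S(r)$.

(3) If $O$ is regular, then $\wdim O\le\wdim S+r+n$ by (1) and (F1). Conversely let $\wdim O<\infty$. By (F3), $O$ is a localization of a finitely presented $S$-algebra $A$, and a given finitely generated ideal of $O$ is extended from a finitely generated ideal $J\lhd A$.

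Since $S$ is coherent, the kernel of a map between countably generated free $S$-modules is countably generated: it is a countable union of kernels of finite matrices. It follows that the kernel of a map between countably presented $S$-modules is countably presented. Now $A$ and $A/J$ are countably presented $S$-modules. Inductively, $A/J$ has a resolution by countably generated free $A$-modules. After localizing, a sufficiently high syzygy of $O/JO$ is flat and countably presented. Such a module has projective dimension at most one \cite{Jen,Laz}. Thus $\pdim_OO/JO<\infty$.
\end{proof}

\begin{remark}
In Theorem \ref{ci} we have $\dim_kQ/Q^2\le\dim\ov P+\dim_\kappa N/N^2$. So the embedding dimension of $\ov O$ is at most $n+\dim_\kappa N/N^2$, and $\ov O$ is regular if $N=N^2$. This extends the first part of \cite[Thm.~4]{Kn} to arbitrary base rings.
\end{remark}

\subsection{Complete intersections}\label{ss:ci}

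We begin with a lemma that requires no finiteness or flatness assumption and will be used again in Section 2. Its proof combines Tate's complex \cite{Tat} with Eisenbud's operators \cite{Eis}. Its conclusion is a form of the formal regularity studied in \cite{ABM}.

\begin{lemma}\label{tate}
Let $(P,Q,k)$ be a local ring and $I\subseteq Q$ an ideal such that $P/I$ is f-regular. Then $I\cap Q^2=QI$.
\end{lemma}

\begin{proof}
Write $O:=P/I$. Suppose that $f=\sum_{i=1}^sa_ib_i$ lies in $I\setminus QI$, with $a_i,b_i\in Q$. Choose a $P$-linear map $\lambda:I\to k$ with $\lambda(f)=1$. Let $d$ be the differential of $K(a_1,\ldots,a_s)=\bigwedge(Pe_1\oplus\cdots\oplus Pe_s)$, and put $\beta:=\sum b_ie_i$. On the graded free $P$-module
\[
C:=\bigoplus_{j\ge0}K(a_1,\ldots,a_s)\,T_j,\qquad\deg T_j=2j,
\]
define $\partial(wT_j):=(dw)T_j+(\beta\wedge w)T_{j-1}$, where $T_{-1}:=0$. Then $\partial C\subseteq QC$ and $\partial^2(wT_j)=fwT_{j-1}$. So $C/IC$ is a complex of free $O$-modules, with zeroth homology $U:=O/(a_1,\ldots,a_s)$. It maps to a free resolution of $U$ by a chain map inducing the identity of $U$.

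Lift this resolution to a graded free $P$-module $D$ with an endomorphism $\delta$ of degree $-1$, and lift the chain map to $u:C\to D$. The matrices of $\partial^2$, $\delta^2$ and $h:=\delta u-u\partial$ have entries in $I$, and
\[
\delta^2u-u\partial^2=\delta h+h\partial.
\]
Apply $\lambda$ to the entries of $\partial^2$ and $\delta^2$. This gives chain endomorphisms $\chi_C$ of $C\otimes_Pk$ and $\chi_D$ of $D\otimes_Pk$, both of degree $-2$. The displayed equation shows that $\chi_Du$ and $u\chi_C$ are homotopic. Now $T_j$ is a cycle of $C\otimes_Pk$ and $\chi_C^j(T_j)=T_0$. Hence $\chi_D^j$ maps the class of $u(T_j)$ in $\Tor_{2j}^O(U,k)$ to $1\in U\otimes_Ok=k$. This holds for every $j$, contradicting $\fdim_OU<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
By (F3) and \cite[11.2.6]{EGA} the presentation has a flat noetherian model. That is, there is a noetherian local subring $S_0$ dominated by $S$, and a quotient $(O_0,M_0)$ of the localization $P_0$ of $S_0[Y_1,\ldots,Y_m]$ at the contraction of $Q$, such that $O_0$ is flat over $S_0$ and $O=O_0\otimes_{P_0}P$. Since $P$ is a localization of $P_0\otimes_{S_0}S$, flatness gives $\Tor_i^{P_0}(O_0,P)=0$ for $i>0$.

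Write $\ov{P_0}$ and $\ov{O_0}$ for the closed fibres over $S_0$. Let $G_0$ be the minimal free resolution of $O_0$ over $P_0$. It reduces to the minimal resolution of $\ov{O_0}$ over the regular noetherian ring $\ov{P_0}$, so it is finite. Thus $G:=G_0\otimes_{P_0}P$ is a finite minimal free resolution of $O$ over $P$, and $\ov G$ is one of $\ov O$ over $\ov P$.

\smallskip
\textbf{Claim:} $\ov O$ is Cohen--Macaulay.

Let $E$ be the minimal free resolution over $O_0$ of the complex $\RHom_{P_0}(O_0,P_0)$. By the Tor-independence above, $E\otimes_{O_0}O$ is quasi-isomorphic over $P$ to $\Hom_P(G,P)$, so its homology is bounded. The ideal $M_0O$ is finitely generated, so $O/M_0O$ has finite flat dimension. Hence $E\otimes_{O_0}O/M_0O$ has bounded homology too. But its differential is zero. Therefore $E$ is a finite complex.

By flatness over $S_0$, the finite free complex $\ov E:=E\otimes_{O_0}\ov{O_0}$ represents $\RHom_{\ov{P_0}}(\ov{O_0},\ov{P_0})$, which is a dualizing complex. Consequently $\ov{O_0}\cong\RHom_{\ov{O_0}}(\ov E,\ov E)$ has finite injective dimension, that is, $\ov{O_0}$ is Gorenstein. As $\ov O$ arises from $\ov{O_0}$ by extending the ground field and localizing, the claim follows.

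\smallskip
By the Auslander--Buchsbaum formula, $\ov G$ and hence $G$ have length $c$. Let $f_1,\ldots,f_l$ be a minimal system of generators of $I$. By Lemma \ref{tate} they are linearly independent modulo $Q^2$. Let $v:K:=K(f_1,\ldots,f_l)\to G$ be a chain map lifting the identity of $O$.

An argument of Serre \cite{Ser} shows that $v_i\otimes k$ is injective for every $i$. This is clear for $i=0$. If it holds for $i-1$, then $v_{i-1}$ is split injective. Let $x\in K_i$ satisfy $v_i(x)\in QG_i$. Then $v_{i-1}(dx)\in Q^2G_{i-1}$ by minimality of $G$, so $dx\in Q^2K_{i-1}$. The linear independence of the $f_j$ now forces $x\in QK_i$.

In particular $G_l\ne0$, so $l\le c$. The images of $f_1,\ldots,f_l$ generate an ideal of height $c$ in $\ov P$. Hence $l=c$, these images form a regular sequence, and $\ov O$ is a complete intersection. It follows that $G_i$ has rank $\binom ci$ for every $i$. Thus $v$ is an isomorphism.
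\end{proof}

\section{Non-flat algebras over a valuation domain}

In this section $S$ is a valuation domain, possibly a field, and $O$ is not assumed to be flat. Subsection \ref{ss:tri} reduces Theorem \ref{main2} to two propositions. They are proved in Subsection \ref{ss:props}, after a study of torsion elements in Subsection \ref{ss:ess}.

The ring $S(r)$ is a valuation domain with the same value group as $S$, so we may normalize whenever we wish. If $r=0$, Chevalley's semicontinuity theorem \cite[13.1.3]{EGA} gives
\begin{equation}\label{semi}
\dim O_\fp/(\fp\cap S)O_\fp\le n\qquad\text{for all }\fp\in\Spec O.
\end{equation}

\subsection{The three values of the weak dimension}\label{ss:tri}

Theorem \ref{main2} is a consequence of the following local statement.

\begin{theorem}\label{tri}
Let $O$ be f-regular. Then $\wdim O=n$ if $NO=0$, $\wdim O=n+1$ if $O$ is a domain with $NO\neq0$, and $\wdim O=n+2$ if $O$ is not a domain.
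\end{theorem}

We need two auxiliary results. For quotients $O$ of $S$ they are due to Couchot \cite{Cou} and Osofsky \cite{Os2}, respectively.

\begin{proposition}\label{upper}
If $O$ is f-regular, then $\wdim O\le n+2$.
\end{proposition}

\begin{proposition}\label{kernel}
If $\wdim O<\infty$, then the kernel of $S\to O$ is a prime ideal.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tri}]
We normalize. By the two propositions $\wdim O\le n+2$, and after passing to a quotient of $S$ we may assume $S\subseteq O$. If $NO=0$, then $O=\ov O$ is a regular noetherian ring of dimension $n$. If $O$ is a domain and $N\ne0$, then $O$ is flat over $S$, and Theorem \ref{flat} gives $\wdim O=n+1$. From now on $O$ is not a domain. We construct a module $E$ with $\Tor^O_{n+2}(E,E)\ne0$. A subscript $K$ denotes base change to $K:=\Frac S$.

\smallskip
\textbf{Step 1: a domain with the same fibre ring.} Choose a presentation $O=P/I$. The ring $P$ is coherent \cite[Thm.~1.7]{Kn} and has finite weak dimension. Choose $f_1,\ldots,f_c\in I$ whose classes form a basis of $(I+Q^2)/Q^2$. By \cite[Thm.~2]{Kn}, dividing a coherent local ring of finite weak dimension by elements of its maximal ideal that are linearly independent modulo its square gives a coherent domain of finite weak dimension. So $P':=P/(f_1,\ldots,f_c)$ is such a domain. It contains $S$ and is therefore flat over $S$.

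Write $O=P'/I'$, and let $Q'$ be the maximal ideal of $P'$. Then $0\ne I'\subseteq Q'^2$, so $I'=Q'I'$ by Lemma \ref{tate}. By Nakayama's lemma the image of $I'$ in the noetherian ring $\ov{P'}$ vanishes. Thus
\[
\ov{P'}=\ov O,
\]
and Theorem \ref{ci}, applied to $P'$, gives $c=m-n$. By (\ref{semi}) the noetherian domain $P'_K$ has dimension at most $n$. Its proper quotient $O_K$ has finite weak dimension, so
\begin{equation}\label{generic}
\wdim O_K=\dim O_K\le n-1.
\end{equation}

\textbf{Step 2: there is a prime $\fp\lhd O$ with $\fp\cap S=0$ and $k\fp$ algebraic over $K$.} Let $W_1$ be the quotient of $O$ by any prime lying over $0$. All non-empty fibres of a finitely generated domain over $S$ are equidimensional of the same dimension \cite[Thm.~1.10]{Kn}. Since $r=0$, we get $j:=\dim\ov{W_1}=\trdeg(W_1|S)$.

Lift a system of parameters of $\ov{W_1}$ to $x_1,\ldots,x_j\in W_1$. By Zariski's Main Theorem, $W_1$ is a localization of a subring that is finite over $S[x_1,\ldots,x_j]$. So the $x_i$ are algebraically independent, and $S[x_1,\ldots,x_j]$ is normal. Going-down provides a prime of $W_1$ over $(x_1,\ldots,x_j)$. Its preimage $\fp$ in $O$ is as required.

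\smallskip
\textbf{Step 3: $W:=O/\fp$ satisfies $\Tor_n^O(W,W)\ne0$.} The ring $W$ is flat over $S$, hence a finitely presented $P'$-module by (F3). By coherence $T:=\Tor_n^{P'}(W,W)$ is finitely generated. The ring $P_\fp$ is a localization of $K[Y_1,\ldots,Y_m]$ at a maximal ideal. So the regular noetherian ring $P'_\fp$ has dimension at least $m-c=n$, and $T_\fp\ne0$. Nakayama's lemma gives $T/NT\ne0$.

Let $G$ be a free resolution of $W$ over $P'$. By flatness, $\ov G$ is a free resolution of $\ov W$ over $\ov{P'}=\ov O$. The universal coefficient theorem for the complex $G\otimes_{P'}W$ of flat $S$-modules embeds $T/NT$ into $\Tor_n^{\ov O}(\ov W,\ov W)$. Hence the composite of the natural maps
\[
\Tor_n^{P'}(W,W)\longrightarrow\Tor_n^O(W,W)\longrightarrow\Tor_n^{\ov O}(\ov W,\ov W)
\]
is non-zero, and so is the module in the middle.

\smallskip
Finally put $E:=W_K/W$. By (\ref{generic}), $\Tor_i^O(W_K,-)=0$ for $i\ge n$. Shifting dimensions in both variables, we obtain
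\[
\Tor_{n+2}^O(E,E)\cong\Tor_{n+1}^O(W,E)\cong\Tor_n^O(W,W)\ne0.\qedhere
\]
\end{proof}

\subsection{Essential torsion elements}\label{ss:ess}

The ideal $N$ is flat, and either it is non-zero and principal or $N=N^2$. In the second case $N\otimes_SH=0$ is equivalent to $NH=0$, and we shall neglect such modules $H$, as is done in almost ring theory \cite{GR}.

We call an element $\xi$ of an $O$-module \textbf{primary} if $\Rad(\Ann_O\xi)=M$. Every non-zero element becomes primary after localizing at a prime minimal over its annihilator. We call $\xi$ \textbf{essential} if it is primary and $N\otimes_SO\xi\ne0$. So if $N$ is non-zero and principal, all primary elements are essential, while for $N=N^2$ the additional condition is $N\xi\ne0$. Normalizing does not affect these notions. For $\fp\in\Spec O$ and modules over $O_\fp$, they refer to the homomorphism $S_{\fp\cap S}\to O_\fp$.

We call an $S$-module \textbf{$S$-reduced} if $s^2\xi=0$ implies $s\xi=0$, for all $s\in S$ and all elements $\xi$.

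\begin{lemma}\label{reduced}
Let $H$ be an $O$-module such that $(\fp\cap S)H_\fp$ contains no essential element, for every $\fp\in\Spec O$. Then $H$ is $S$-reduced.
\end{lemma}

\begin{proof}
Let $0\ne t\in N$ and $p:=\Rad(tS)$, and let $H'$ be the $t$-power torsion submodule of $H\otimes_SS_p$. Suppose $pH'\ne0$. The support of this $O\otimes_SS_p$-module lies in the spectrum of the noetherian ring $O\otimes_Skp$, so it has a minimal element $\fp$. All non-zero elements of $pH'_\fp$ are primary, and none is essential. Hence $pS_p$ is idempotent and $pH'_\fp=p^2H'_\fp=0$, a contradiction. We conclude:
\begin{quote}
if a power of $t$ kills $\xi\in H$, then $ut\xi=0$ for some $u\in S\setminus\Rad(tS)$.
\end{quote}

Now suppose that $s^2\xi=0$ and $s\xi\ne0$. Then $0\ne s\in N$, and $us\xi=0$ for some $u\notin\Rad(sS)$. Necessarily $0\neq u\in N$, and $s=u^2s'$ with $s'\in S$. Since $u^3$ kills $s'\xi$, there is $w\notin\Rad(uS)$ with $wus'\xi=0$. But $w$ divides $u$, so $s\xi=u^2s'\xi=0$, a contradiction.
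\end{proof}

We next describe the submodules generated by suitable essential elements. Assume $r=0$ and choose a presentation. Let $y_i\in S[Y_1,\ldots,Y_i]$ be a lift, monic in $Y_i$, of the minimal polynomial of the residue of $Y_i$ over the field generated by $\kappa$ and the residues of $Y_1,\ldots,Y_{i-1}$. Write $(y):=(y_1,\ldots,y_m)$. The ring
\[
V:=S[Y_1,\ldots,Y_m]/(y)
\]
is finite and free over $S$, and $V/NV=k$. So $V$ is local, and each of its elements is the product of a unit and an element of $S$. In particular all ideals of $V$ are extended from $S$. Moreover $M=(y)O+NO$, and $O/(y)O$ is a quotient of $V$.

Let $\xi$ be essential. If $N$ is principal, then $M$ is finitely generated, so $O\xi$ contains a copy of $k$. If $N=N^2$, choose a monomial $\mu$ in the $y_i$ of maximal degree with $N\mu\xi\ne0$, and then $\epsilon\in N$ with $N\epsilon\mu\xi\ne0$. The element $\epsilon\mu\xi$ is essential and is killed by $(y)$. It generates a module
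\begin{equation}\label{cyclic}
V/\fc V,\qquad\fc\subsetneq N=\Rad\fc.
\end{equation}
Any $t\in N\setminus\fc$ satisfies $\Rad(tS)=N$. So in both cases the existence of an essential element implies that $N$ is the radical of a non-zero principal ideal.

The next lemma replaces the test on the residue field that is available over coherent rings.

\begin{lemma}\label{key}
Let $\fdim_OU\le e<\infty$ and $F:=\Tor_e^O(U,-)$. If $F(L)$ contains an essential element for some $L$, then $F(H)\ne0$ for every module $H$ that contains an essential element.
\end{lemma}

\begin{proof}
We normalize. The functor $F$ is left exact and commutes with filtered colimits. In particular $F(L[J])=F(L)[J]$ for every finitely generated ideal $J$, where $[J]$ denotes the submodule killed by $J$. If $N$ is principal, we get $F(L[M])\ne0$. Hence $F(k)\ne0$, and $k$ embeds into $H$.

Let $N=N^2$. We may assume that $H$ has the form (\ref{cyclic}). Fix $t\in N\setminus\fc$. Some essential element of $F(L)$ is killed by $J:=(y,t^j)$ for a suitable $j$, so $NF(L[J])\ne0$. Since $N=N^2$, the class of modules $L'$ with $NF(L')=0$ is closed under extensions and filtered colimits. Therefore $NF(L')\ne0$ for some cyclic module $L'$ killed by $(y,t)$. This module is a filtered colimit of modules $V/aV$, where $a\in S$ divides $t$. These are quotients of $H$, hence $O$-modules. Thus there are $a\in S\setminus\fc$ and $\epsilon\in N$ with $\epsilon F(V/aV)\ne0$.

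Let $i\ge1$ be minimal with $\epsilon^ia\in\fc$. Multiplication by $\epsilon^i$ defines a map $V/aV\to H$. If $s\in S$ and $s\epsilon^i\in\fc$, then $\epsilon^{i-1}a\notin\fc$ divides $s\epsilon^i$, so $a$ divides $s\epsilon$. The kernel of our map is therefore killed by $\epsilon$. If $F(H)$ were zero, left exactness would give $\epsilon F(V/aV)=0$, contrary to the choice of $\epsilon$.
\end{proof}

\subsection{Proofs of the two propositions}\label{ss:props}

\begin{proof}[Proof of Proposition \ref{upper}]
We normalize. If the assertion fails, then by (F1) some module $U$ has finite flat dimension $e\ge n+3$. Put $F:=\Tor_e^O(U,-)$. After localizing and normalizing again, we may assume that some $F(L)$ contains a primary element $\xi$; by (\ref{semi}) this does not increase $n$. Let $x=(x_1,\ldots,x_n)$ lift a system of parameters of $\ov O$.

\smallskip
\textbf{Claim:} no value of $F$ contains an essential element.

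Suppose otherwise. Then $N=\Rad(tS)$ for some $t\ne0$, and $\Rad(x,t)=M$. Consider the complex $C:=N\otimes_SK(x,t)$ of flat $O$-modules, which lies in degrees $0,\ldots,n+1$. We have $H_0(C)\ne0$. This is clear if $N$ is principal. If $N=N^2$, the equation $H_0(C)=0$ would give $NO=N^jO\subseteq(x,t)^j$ for all $j$, so that $N$ would kill every primary element.

The top homology $H_c(C)$ is killed by $(x,t)$, and it equals $NH_c(C)$ if $N=N^2$. So it contains an essential element. By Lemma \ref{key} and (\ref{corner}), $H_{e+c}(U\otimes_OC)\ne0$. Hence $e\le n+1$, a contradiction.

\smallskip
By (\ref{semi}), the proof of the claim applies to every localization $O_\fp$. By Lemma \ref{reduced}, all values of $F$ are $S$-reduced.

Since $\xi$ is not essential, $N=N^2$ and $N\xi=0$. Replacing $\xi$ by a non-zero multiple and $L$ by $L[(y)]$, we may assume that $(y)L=0$. We have $\xi\notin NF(L)$: an equation $\xi=s\eta$ with $s\in N$ would give $s^2\eta=0$ and hence $\xi=0$. Let $Z$ be the cone of $N\otimes_SL\to L$. Its homology lies in degrees $0$ and $1$ and is killed by $M$. The long exact sequence of the cone gives
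\[
0\ne F(L)/NF(L)\subseteq H_e(U\Lt_OZ).
\]
Consequently the largest integer $e'$ with $\Tor_{e'}^O(U,k)\ne0$ exists and satisfies $e'\ge e-1\ge n+2$.

On modules killed by a power of $M$, the functors $\Tor_i^O(U,-)$ vanish for $i>e'$. So $\Tor_{e'}^O(U,-)$ is left exact on these modules, and it is non-zero on each non-zero one. Let $C'$ be the cone of $N\otimes_SK(x)\to K(x)$. It is a complex of flat $O$-modules in degrees $0,\ldots,n+1$, with $H_0(C')=\ov O/(x)\ne0$. Its homology is killed by $(x)+NO$, hence by a power of $M$. Now (\ref{corner}) gives $e'\le n+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Proper radical ideals of $S$ are prime, so it suffices to show that $O$ is $S$-reduced. The hypothesis passes to localizations. By Lemma \ref{reduced} we therefore only have to show that $NO$ contains no essential element. Suppose that it does, and normalize. Then $NO$ contains a module $H$ that is isomorphic to $k$ if $N$ is principal, and of the form (\ref{cyclic}) if $N=N^2$.

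We claim that $U:=N\otimes_SH'$ is flat over $O$ for every quotient $H'$ of $H$. We may assume $U\ne0$. Put $e:=\fdim U$ and
\[
F:=\Tor_e^O(U,-)=N\otimes_S\Tor_e^O(H',-).
\]
A non-zero value $F(L)$ is killed by $\Ann_OH$, whose radical is $M$, and it equals $NF(L)$ if $N=N^2$. So it contains an essential element. Lemma \ref{key} gives $F(O)\ne0$, that is, $e=0$.

If $N$ is principal, then $k$ is flat and $M=M^2$. As $M$ is finitely generated, $M=0$, which contradicts $NO\ne0$.

If $N=N^2$, choose $t\in N$ with $t^2\notin\fc$. The injection $N\otimes_StH\to N\otimes_SH$ has a flat cokernel, so it remains injective modulo $t$. But modulo $t$ it is zero. Hence $N$ kills $tH/t^2H\cong V/tV$, and $N=tS$. This is impossible for a non-zero idempotent ideal $N$.
\end{proof}

\section{Limits of the formulas}

The two examples of this section prove Theorem \ref{main3}. The base ring of the first one is a variant of Soublin's coherent ring with a non-coherent polynomial ring \cite{Sou}.

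\begin{example}\label{ultra}
Fix a non-principal ultrafilter on the positive integers, and denote ultrapowers by an asterisk. Let $T:=\mathbb Q[x,y]_{(x,y)}$ and $S:=T^*$. The kernel of a linear map $T^a\to T^b$ is free of rank at most $a$, and so the same holds over the local domain $S$. Thus $S$ is coherent with $\wdim S\le2$. Equality holds because $x,y$ is a regular sequence.

Fix $r\ge1$. For $1\le i\le r+1$ let $a_i,b_i\in S$ be the classes of the sequences
\[
\bigl(x^{j^i}\bigr)_{j\ge1}\quad\text{and}\quad\bigl(y^{j^i}\bigr)_{j\ge1}.
\]
Each pair $a_i,b_i$ is a regular sequence in $S$. Put $z:=y/x$. The valuation domain $B:=(\mathbb Q(z)[x]_{(x)})^*$ dominates $S$ and contains the units $u_i:=b_i/a_i$.

The residues of $u_1,\ldots,u_r$ in $\mathbb Q(z)^*$ are algebraically independent over the residue field $\mathbb Q^*$ of $S$. Indeed, a non-zero polynomial over $\mathbb Q^*$ is represented by non-zero polynomials $g_j$ over $\mathbb Q$ of bounded degree. Once $j$ exceeds this bound, $g_j(z^j,z^{j^2},\ldots,z^{j^r})\ne0$ by the uniqueness of expansions in base $j$. Therefore $X_i\mapsto u_i$ defines a local homomorphism $S(r)\to B$.

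Let $\fp\lhd S(r)$ be the preimage of the prime $\Rad(a_{r+1}B)$. It contains $a_{r+1}$, $b_{r+1}$ and the elements $a_iX_i-b_i$ for $i\le r$. It contains none of $a_1,\ldots,a_r$, since for each fixed $l$ we have $lj^r<j^{r+1}$ for almost all $j$. Hence $S(r)_\fp$ is a localization of $S[1/a_r][X_1,\ldots,X_r]$, and its maximal ideal contains the regular sequence
\[
X_1-b_1/a_1,\ \ldots,\ X_r-b_r/a_r,\ a_{r+1},\ b_{r+1}.
\]
By (\ref{change}) and (F1), $\wdim S(r)=r+2$. The ring $S(r)$ is regular by Theorem \ref{flat}(3). Its fibre ring over $S$ is a field, so (\ref{knaf}) fails by exactly $r$.
\end{example}

The second example is a fibre product, in the spirit of \cite{Os3,KK}.

\begin{example}\label{product}
Let $d,n\ge1$, $k:=\mathbb Q$ and
\[
S:=\bigcup_{j\ge0}k[x_1^{1/2^j},\ldots,x_d^{1/2^j}]_{(x_1^{1/2^j},\ldots,x_d^{1/2^j})}.
\]
This is a union of $d$-dimensional regular noetherian local rings along faithfully flat maps. So $S$ is coherent and $\wdim S=d$. For $d=1$ it is a valuation domain. The residue field $k$ is resolved by the colimit of the complexes $K(x_1^{1/2^j},\ldots,x_d^{1/2^j})$, whose transition maps vanish modulo $N$ in positive degrees. Hence $k\Lt_Sk=k$ and $N\Lt_Sk=0$. Consider
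\[
O:=\bigl(S[Y_1,\ldots,Y_n]/(NY_1,\ldots,NY_n)\bigr)_{(N,Y_1,\ldots,Y_n)}=S\times_k\ov O,
\]
where $\ov O=k[Y_1,\ldots,Y_n]_{(Y_1,\ldots,Y_n)}$. As an $S$-module, $O$ is the direct sum of $S$ and a $k$-vector space. Thus $k\Lt_SO=\ov O$ and $N\Lt_SO=N$.

Let $U,L$ be $O$-modules. The multiplication map $O\Lt_SL\to L$ becomes an isomorphism after applying $N\Lt_S-$. So tensoring $U\Lt_OL$ over $S$ with $N\to S\to k$ yields an exact triangle
\[
N\Lt_SU\Lt_SL\longrightarrow U\Lt_OL\longrightarrow(k\Lt_SU)\Lt_{\ov O}(k\Lt_SL).
\]
Since $\fdim_SN\le d-1$, the first term has homology in degrees at most $2d-1$. The third has homology in degrees at most $2d+n$. Hence $\wdim O\le2d+n$. For $U=L=S/(x_1,\ldots,x_d)$ we have $\Tor_d^S(k,U)=k$, and as $n\ge1$ the triangle gives
\[
\Tor_{2d+n}^O(U,L)\cong\Tor_n^{\ov O}(k,k)\ne0.
\]
Therefore $\wdim O=2d+n$. A countable ring of finite weak dimension has finite global dimension \cite{Jen}, so $O$ is regular.
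\end{example}

\begin{remark}
In Theorem \ref{main2}, regularity implies the finiteness of the weak dimension, but the converse fails. Let $S$ be a valuation domain whose maximal ideal $N$ cannot be generated by $\aleph_j$ elements for any $j\in\mathbb N$. Then $N=N^2$, and $\pdim_SN=\infty$ by \cite{Os1}. Put $O:=(S[Y]/(NY))_{(N,Y)}$. The triangle of Example \ref{product} gives $\wdim O\le3$. The ideal $NO=N\otimes_SO$ is flat, and its base change along $O\to O/YO=S$ is $N$. So $NO$ has infinite projective dimension, and so does the principal ideal $YO\cong O/NO$.

Taking $A=R$ to be this ring $O$, or the coherent regular ring of infinite weak dimension in \cite[Ex.~1.1]{Kn}, shows that neither hypothesis on $R_p$ can be omitted from the last assertion of Theorem \ref{main1}.
\end{remark}

\end{document}
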